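\documentclass[preprint,12pt]{elsarticle}
\usepackage{hyperref}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\Haar}{\mathrm{Haar}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\df}[1]{\textbf{\emph{#1}}}

\begin{document}

\begin{frontmatter}
\title{Automorphisms and isomorphisms of Haar graphs and other structures on groups of prime exponent}
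\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and let $R$ be a group of order $p^n$ and exponent $p$. A Haar graph of $R$, or any relational structure on which $R$ acts with few orbits, may have far more automorphisms than those coming from $R$: a Sylow $p$-subgroup $G$ of its automorphism group can have order exponential in $p$.

We prove that $G$ is always controlled by a subgroup $L$ of order at most $p^C$, where $C$ depends only on $n$, on the arity $k$ of the structure and on the number of orbits of $R$. The group $L$ has the same orbits as $G$ on $k$-tuples, and it contains a conjugate of every group of automorphisms satisfying the hypotheses made on $R$.

This gives a solution of the isomorphism problem for these structures. Isomorphic Haar graphs, Cayley hypergraphs or semiregular posets on such groups, abelian or not, are isomorphic by polynomial maps whose degree is bounded independently of $p$. It also shows that only polynomially many permutation groups occur as $G$. The theorem fails for unbounded arity, and it fails for groups of exponent $p^2$.
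\end{abstract}
\end{frontmatter}

\section{Introduction}\label{intro}

\subsection{Background}

A \df{structure of arity at most $k$} consists of a finite set $\Omega$ and an indexed family of relations, each a subset of $\Omega^i$ for some $i\le k$. Isomorphisms must preserve every relation. Graphs, coloured digraphs and posets have arity $2$, and $k$-uniform hypergraphs have arity $k$.

Two basic examples are attached to a subset $S$ of a finite group $R$. The \df{Cayley digraph} has the elements of $R$ as vertices, with an arc from $x$ to $sx$ for each $s\in S$. The \df{Haar graph} $\Haar(R,S)$ has two parts $R\times\{-1\}$ and $R\times\{1\}$, with an edge between $(x,-1)$ and $(sx,1)$ for each $s\in S$. Right multiplication makes $R$ a semiregular group of automorphisms, with one orbit in the first case and two in the second. Three questions arise for any such family of structures. Can the automorphism group be $R$ alone? Which other groups can it be? When are two of the structures isomorphic?

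The first question is now well understood. Babai~\cite{Babai} answered it for Cayley digraphs and Godsil~\cite{Godsil} for Cayley graphs. Morris and Spiga~\cite{MS} answered it for Haar graphs, showing that all but ten non-abelian groups are the full automorphism group of one of their Haar graphs, and they deduced optimal representations of groups on posets. Later work treats lattices~\cite{DLMS} and infinite groups~\cite{Sutherland}. For the abundance of such representations, see~\cite{MSenum,SuXia,XiaZheng}.

Much less is known about the other two questions. They are closely linked, because isomorphisms between Cayley structures are governed by the conjugacy classes of regular subgroups~\cite{Babai77}; see the survey~\cite{Li}. Muzychuk~\cite{Muz04} solved the is omorphism problem for cyclic groups by means of explicit \df{solving sets}, that is, lists of maps among which an isomorphism must occur. For non-cyclic $p$-groups, the published results concern small orders. Dobson and Witte~\cite{DW} treated order $p^2$, and Dobson and Kov\'acs~\cite{DK} found the automorphism groups of Cayley digraphs of $C_p^3$. Feng and Kov\'acs~\cite{FK} proved that group automorphisms form a solving set for Cayley digraphs of $C_p^5$.

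In general, group automorphisms are not enough. They fail for elementary abelian groups of large rank~\cite{Muz03,Spiga,Somlai} and for Cayley digraphs of every non-abelian group of odd order~\cite{Palfy}. They suffice for ternary structures only on a very restricted list of groups~\cite{DMMS}. With two orbits, the construction of Dobson, Muzychuk and Spiga~\cite{DMS} shows that affine maps already fail for $C_p^2$. Polynomial maps of small degree were studied as a substitute by Brand~\cite{Brand}. We prove that they always suffice for groups of prime exponent.

\subsection{Haar graphs and the main theorem}

Fix a prime $p$. Call a permutation group \df{$(n,m)$-small} if it has exponent dividing $p$, order at most $p^n$, and at most $m$ orbits. For example, a group of order $p^n$ and exponent $p$ is $(n,2)$-small in its action on any of its Haar graphs. Our main result can be read as a Sylow theorem for small subgroups.

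\begin{theorem}\label{thrm:main}
For all positive integers $n,k,m$ there is a constant $C$ with the following property. Let $p>m$ be a prime, let $\cX$ be a structure of arity at most $k$ on $\Omega$, let $R\le\Aut(\cX)$ be $(n,m)$-small, and let $G$ be a Sylow $p$-subgroup of $\Aut(\cX)$ containing $R$. Then there is a group $L$ with $R\le L\le G$ and $|L|\le p^C$ such that
\begin{enumerate}
\item\label{main1} $L$ and $G$ have the same orbits on $\Omega^k$;
\item\label{main2} every $(n,m)$-small subgroup of $\Aut(\cX)$ is conjugate in $\Aut(\cX)$ to a subgroup of $L$.
\end{enumerate}
If $p>C$, then $L$ has exponent dividing $p$.
\end{theorem}

For comparison, $|G|$ can exceed $p^{p^{n-1}}$, even for a Cayley digraph.

When $p>n$, the Lazard correspondence~\cite{Lazard} identifies a group of order $p^n$ and exponent $p$ with an $n$-dimensional Lie algebra over $\FF_p$. A map between two such groups has \df{degree at most $D$} if it is given by polynomials of degree at most $D$ in linear coordinates on their Lie algebras. For elementary abelian groups this is the usual notion.

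\begin{theorem}\label{thrm:iso}
For all positive integers $n,k,m$ there is a constant $D$ with the following property. Let $p>\max\{n,m\}$ be a prime, and let $R$ and $R'$ be groups of order $p^n$ and exponent $p$. Let $\cX$ and $\cX'$ be structures of arity at most $k$ on $R\times\{1,\ldots,m\}$ and $R'\times\{1,\ldots,m\}$, invariant under right multiplication by $R$ and by $R'$, respectively. If $\cX\cong\cX'$, then there is an isomorphism of the form
$$(x,a)\longmapsto(\theta_a(x),\sigma(a)),$$
where $\sigma\in\mathrm{Sym}(m)$ and each $\theta_a:R\to R'$ has degree at most $D$.
\end{theorem}

Thus one solving set, of size polynomial in $p$, serves for all these structures at once. The groups $R$ and $R'$ need not be isomorphic. For Haar graphs we obtain the following. The second assertion bears on the study of vertex-transitive Haar graphs begun in~\cite{EP}.

\begin{corollary}\label{cor:haar}
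For every $n$ there is a constant $D$ such that, for all primes $p>\max\{n,2\}$ and all groups $R,R'$ of order $p^n$ and exponent $p$, the following hold.
\begin{enumerate}
\item If $\Haar(R,S)\cong\Haar(R',S')$, then some isomorphism maps parts to parts and has degree at most $D$ on each part.
\item If an automorphism of $\Haar(R,S)$ exchanges the two parts, then one of degree at most $D$ on each part does so.
\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion is Theorem~\ref{thrm:iso} with $k=m=2$. For the second, apply that theorem to two copies of the graph, in which different parts are marked by a unary relation.
\end{proof}

\subsection{Representations of groups on other combinatorial structures}

Both theorems apply to posets and lattices with boundedly many orbits, in particular to the two-orbit posets used in~\cite{MS}. They also answer the second question above at the prime $p$. Recall that the \df{$k$-closure} of a permutation group $L$ on $\Omega$ is the group of all permutations fixing each orbit of $L$ on $\Omega^k$.

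\begin{corollary}\label{cor:count}
Given $n,m$ and $k\ge2$, there is a constant $C$ such that, for every prime $p>m$ and all $\cX$ and $G$ as in Theorem~$\ref{thrm:main}$, the following hold.
\begin{enumerate}
\item $G$ is the $k$-closure of a group of order at most $p^C$.
\item Up to permutation isomorphism, there are at most $p^C$ possibilities for $G$.
\item $\Aut(\cX)$ has at most $p^C$ conjugacy classes of $(n,m)$-small subgroups.
\end{enumerate}
\end{corollary}

We prove this in Section~\ref{sec:proof}. Our constants come from a compactness argument, and we obtain no explicit values for them.

\subsection{The hypotheses and the method}

Part~\eqref{main1} of Theorem~\ref{thrm:main} fails for exponent $p^2$. On $\ZZ/p\ZZ\times\ZZ/p^2\ZZ$, draw arcs $(i,z)\to(i,z+1)$ in one colour and all arcs $(i,z)\to(i+1,z')$ in another. This coloured Cayley digraph has automorphism group $G=C_{p^2}\wr C_p$. Suppose that $L\le G$ has the same orbits as $G$ on pairs. Its intersection $B$ with the base group is invariant under the cyclic shift $t$, and contains a function $h:\ZZ/p\ZZ\to\ZZ/p^2\ZZ$ with $h(0)=0$ and $h(1)=1$. Since $t^p=1$, we have $(t-1)^p=p(t-1)u(t)$ for an integer polynomial $u$ with $u(1)=-1$. Hence $(t-1)^ph\ne0$. As $t-1$ is nilpotent on $B$, this gives $|L|>p^p$.

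Part~\eqref{main2} fails for unbounded arity. For odd $p$, let $G$ consist of the maps $(x,y,z)\mapsto(x+a,y+b,z+f(x,y))$ of $\FF_p^3$ with $\deg f\le p-2$. Like every permutation group, it is the automorphism group of some structure. Conjugate the translation group by $(x,y,z)\mapsto(x,y,z+h(x,y))$, with $h$ homogeneous of degree $p-1$. This gives $p^p$ regular elementary abelian subgroups of $G$. They are pairwise non-conjugate in $G$, because only affine maps normalise the translation group.

The difficulty in the proof is that the nilpotency class of $G$ may exceed $p$, so that $G$ has no Lie algebra. Polynomials of degree $p$ really can behave differently from their counterparts in characteristic zero, as the examples in~\cite{Muz03,Spiga,Somlai} show. We therefore replace $\FF_p^N$ by the $p$-adic space $\ZZ_p^N$. The elements of $G$ of bounded degree do have a Lie algebra, which is cut out by finitely many linear equations. In Section~\ref{sec:lift} we integrate these equations, in all degrees, to a group of integer-valued polynomial maps of $\ZZ_p^N$. In Section~\ref{sec:induction} we show that every element of $G$ comes from this group.

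Several tools are borrowed. The use of ultraproducts and $p$-adic lifts is in the spirit of Ax and Kochen~\cite{AK}. The leading-term arguments are those of the theory of Gr\"obner bases. Passing to a normaliser inside a $p$-group is a familiar device in work on regular representations~\cite{Godsil81}.

\section{Elementary results}\label{sec:elementary}

\subsection{Triangular maps}

Maps are composed from right to left. Fix $N$ and a partition of $\{1,\ldots,N\}$ into intervals. A \df{triangular field} is a tuple $\xi=(\xi_1,\ldots,\xi_N)$ of polynomials in which $\xi_j$ involves only variables $x_i$ such that $i<j$ and $i$ lies in the interval of $j$. A \df{triangular map} is a map $\id+\xi$ with $\xi$ a triangular field. It acts separately on the coordinate space of each interval. We write $g_{<j}=(g_1,\ldots,g_{j-1})$, so that $(gh)_{<j}=g_{<j}h_{<j}$ for triangular maps.

Let $P$ be the group of permutations of $\FF_p^N$ induced by triangular maps. It is the direct product, over the intervals, of Sylow $p$-subgroups of the symmetric groups on their spaces~\cite{Kaloujnine}. The \df{degree} of an element of $P$ is the least degree of a triangular map inducing it. A group of triangular maps is \df{interval-transitive} if it is transitive on the space of each interval. A subgroup $G$ of $P$ is \df{$k$-closed} if it contains every element of $P$ that fixes each orbit of $G$ on $(\FF_p^N)^k$.

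For a commutative ring $A$, let $U(A)$ be the group of triangular maps over $A$. Let $\fu(A)$ be the Lie algebra of triangular fields, regarded as derivations $\sum_j\xi_j\,\partial/\partial x_j$. For an integer $w\ge2$, give $x_j$ the weight $w^j$, and define $U_w$ and $\fu_w$ by requiring each $\xi_j$ to have weight less than $w^j$. The groups $U_w$ increase with $w$, and any set of triangular maps of bounded degree lies in one of them. Each $U_w$ is a unipotent algebraic group, since it acts faithfully and unitriangularly on the polynomials of weight at most $w^N$.

Over a $\QQ$-algebra, $\exp:\fu_w\to U_w$ and its inverse $\log$ are polynomial maps, and $Q\circ\exp\xi=\sum_i\xi^iQ/i!$ for every polynomial $Q$. If $p$ is large in terms of $N$ and $w$, then $U_w(\FF_p)$ is a subgroup of $P$ of exponent dividing $p$. By the Lazard correspondence, its subgroups are then exactly the exponentials of the Lie subalgebras of $\fu_w(\FF_p)$.

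Note that $\xi_{<j}=0$ if and only if $(\exp\xi)_{<j}=\id$, and in that case $(\exp\xi)_j=x_j+\xi_j$. For a triangular map $t$ with Jacobian matrix $Dt$, put
$$\xi^t(x)=Dt(x)^{-1}\xi(t(x)).$$
Then $\exp(\xi^t)=t^{-1}\exp(\xi)\,t$ and $(\xi^s)^t=\xi^{st}$. If $\xi_{<j}=0$, then $(\xi^t)_{<j}=0$ and $(\xi^t)_j=\xi_j\circ t$.

Our first lemma is the only place where the exponent of $R$ matters.

\begin{lemma}\label{lem:coordinates}
Let $p>n$, and let $R\le P$ be interval-transitive, of exponent dividing $p$ and of order at most $p^n$. There is $\Phi\in P$ such that every element of $\Phi^{-1}R\Phi$ has degree at most $n^{n+1}$. If $R$ acts regularly on the space of an interval, then the bijection $\log g\mapsto\Phi^{-1}(g(0))$ onto that space, and its inverse, have degree at most $n^n$.
\end{lemma}
\begin{proof}
We construct $\Phi$ on each interval separately, so consider an interval with space $\FF_p^r$, where $r\le n$. Let $R_j$ be the stabiliser in $R$ of the block $x_1=\cdots=x_j=0$. On the block stabilised by $R_{j-1}$, each $g\in R_{j-1}$ adds a constant $c_j(g)$ to $x_j$. The map $c_j:R_{j-1}\to\FF_p$ is a surjective homomorphism with kernel $R_j$, so $c_j(g)$ is linear in $\log g$. Choose $\tau_j\in R_{j-1}$ with $c_j(\tau_j)=1$. The map $\Phi(x)=\tau_1^{x_1}\cdots\tau_r^{x_r}(0)$ is triangular.

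For $g\in R$, the coordinates of $\Phi^{-1}(g(0))$ are found by the recursion
$$g_0=g,\qquad x_j=c_j(g_{j-1}),\qquad g_j=\tau_j^{-x_j}g_{j-1}.$$
By the Baker--Campbell--Hausdorff formula, the logarithm of any product is a polynomial of degree at most $n$ in the logarithms of its factors. Hence each $x_j$ has degree at most $n^n$ in $\log g$. Also $\log(g\tau_1^{x_1}\cdots\tau_r^{x_r})$ has degree at most $n$ in $x$. Both assertions follow.
\end{proof}

We also use the following standard facts about unipotent groups; see~\cite{Rosenlicht}.

\begin{lemma}\label{lem:orbits}
Let $K$ be a field of characteristic zero, and let $T$ be a unipotent algebraic group over $K$ acting on an affine space. For every $K$-point $y$, the orbit $T(K)y$ is an irreducible Zariski-closed set of $K$-points. Moreover, the orbit map $t\mapsto ty$ has a section given by polynomials over $K$.
\end{lemma}

\subsection{Lifting to characteristic zero}

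Until the end of Section~\ref{sec:induction}, fix a non-principal ultrafilter on the set of primes. ``For almost all $p$'' means for all $p$ in some member of the ultrafilter. The ultraproduct $\KK$ of the fields $\FF_p$ is a field of characteristic zero. An element $a\in\KK$ is represented by a sequence $(a_p)$. Likewise, a polynomial over $\KK$ is represented by a sequence of polynomials of bounded degree.

Let $F$ be a finitely generated subfield of $\KK$. A \df{lift} of $F$ is a family of field embeddings $F\to\QQ_p$, one for almost every $p$, with the following property: each $a\in F$ is sent, for almost all $p$, to an element of $\ZZ_p$ that reduces to $a_p$.

\begin{lemma}\label{lem:lift}
Every finitely generated subfield $F$ of $\KK$ has a lift, and every lift of $F$ extends to any finitely generated subfield containing $F$.
\end{lemma}
\begin{proof}
The field $\QQ$ has a lift, so it suffices to extend a lift from $F$ to $F(a)$. If $a$ is transcendental over $F$, send it to an element of $\ZZ_p$ that reduces to $a_p$ and is transcendental over the countable image of $F$. A polynomial over $F$ that is non-zero at $a$ then takes a unit value for almost all $p$, so this is a lift. If $a$ is algebraic, then for almost all $p$ the element $a_p$ is a simple root of the reduced minimal polynomial. Send $a$ to the root in $\ZZ_p$ given by Hensel's lemma.
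\end{proof}

Once a lift is fixed, we use the same symbol for an object over $F$ and for its image over $\QQ_p$. Any finite collection of such objects has coefficients in $\ZZ_p$ for almost all $p$. It is important that the maps $F\to\QQ_p$ are embeddings. This allows linear algebra over $F$ to be transferred to a single $\QQ_p$ in all degrees simultaneously.

\section{Integer-valued polynomials}\label{sec:polynomials}

Let $\cI_p$ be the ring of polynomials over $\QQ_p$ in $z_1,\ldots,z_e$ that map $\ZZ_p^e$ into $\ZZ_p$. It has the $\ZZ_p$-basis
$$B_\alpha=\binom{z_1}{\alpha_1}\cdots\binom{z_e}{\alpha_e}\qquad(\alpha\in\mathbb N^e);$$
see~\cite{CC}. We regard $\cI_p/p\cI_p$ as a ring of functions $\ZZ_p^e\to\FF_p$. It contains every function that factors through $\FF_p^e$, and it is closed under substitution of integer-valued polynomials. Degrees are read off from the expansion in the $B_\alpha$. A sequence of elements $f_p\in\cI_p/p\cI_p$ is \df{bounded} if their degrees have a common bound for almost all $p$. Elements of degree less than $p$ are ordinary polynomials over $\FF_p$. Hence we may identify bounded sequences with polynomials over $\KK$.

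Let $F$ be a subfield of $\KK$ with a fixed lift. A \df{frame} is a list $\tau_1,\ldots,\tau_e$ of polynomial maps over $F$ such that $\tau_i$ fixes $z_1,\ldots,z_{i-1}$, adds $1$ to $z_i$, and adds to each $z_l$ with $l>i$ a polynomial in $z_1,\ldots,z_{l-1}$. Fix a frame. Give $z_l$ the weight $v^l$, where $v$ is so large that every polynomial added to $z_l$ in this way has weight less than $v^l-v^{l-1}$. Let $\varepsilon_i$ be the $i$th unit vector. Then
\begin{equation}\label{eq:difference}
B_\alpha\circ\tau_i-B_\alpha=B_{\alpha-\varepsilon_i}+(\text{terms of weight less than }\mathrm{wt}(\alpha)-v^i),
\end{equation}
where $B_{\alpha-\varepsilon_i}=0$ if $\alpha_i=0$. For almost all $p$ the $\tau_i$ have coefficients in $\ZZ_p$, and then \eqref{eq:difference} also holds modulo $p$, for all $\alpha$.

We work with $s$-tuples of polynomials. The \df{term} $(j,\alpha)$ stands for $B_\alpha$ in the $j$th entry. Order the terms by weight, then by $j$, and then lexicographically by $\alpha$. Each term has finitely many predecessors. The \df{top term} of a non-zero tuple is the largest term occurring in it. By~\eqref{eq:difference},
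\begin{equation}\label{eq:top}
\parbox{0.8\textwidth}{if $f$ has top term $(j,\alpha)$ and $\alpha_i\ge1$, then $f\circ\tau_i-f$ has top term $(j,\alpha-\varepsilon_i)$.}
\end{equation}

A space of tuples is \df{invariant} if it is closed under composition with each $\tau_i$. By~\eqref{eq:top}, the set of top terms of an invariant space is closed under lowering exponents. By Dickson's lemma, the complement of such a set has finitely many minimal elements, and descending chains of such sets terminate. We also recall that top terms are unaffected by field extension, and that nested spaces with the same top terms are equal.

For an $F$-space $\cN$ of tuples, let $\overline{\cN}_p$ be the set of reductions modulo $p$ of the integer-valued elements of $\cN\otimes_F\QQ_p$. The next lemma says that agreement in bounded degree forces agreement in every degree.

\begin{lemma}\label{lem:sandwich}
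Let $\cN$ be an invariant $F$-subspace of $F[z]^s$, and let $E$ be its set of top terms. For almost all $p$, let $\cN_p$ be an invariant subspace of $(\cI_p/p\cI_p)^s$. Suppose that every bounded sequence of elements of the $\cN_p$ lies in $\cN\otimes_F\KK$. Then:
\begin{enumerate}
\item\label{sand1} for almost all $p$, all top terms of $\cN_p$ lie in $E$.
\end{enumerate}
If also $\overline{\cN}_p\subseteq\cN_p$ for almost all $p$, then:
\begin{enumerate}\setcounter{enumi}{1}
\item\label{sand2} for almost all $p$, we have $\cN_p=\overline{\cN}_p$, and its set of top terms is $E$;
\item\label{sand3} if $(f_p)$ is a sequence such that each sequence $(f_p\circ\tau_i-f_p)$ is the sum of a bounded sequence and a sequence of elements of the $\cN_p$, then $(f_p)$ is itself such a sum.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that \eqref{sand1} fails. By~\eqref{eq:top}, for almost all $p$ some element of $\cN_p$ has as its top term a minimal element of the complement of $E$. There are finitely many of these, so we may take the same one for almost all $p$. We obtain a bounded sequence, hence an element of $\cN\otimes\KK$, with top term outside $E$. This is a contradiction.

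Fix $p$ for which \eqref{sand1} and the extra hypothesis hold, and let $J$ be a finite initial segment of the terms. The elements of $\cN\otimes\QQ_p$ supported on $J$ form a space of dimension $|E\cap J|$. Its integer-valued elements form a saturated lattice of this rank, so their reductions form a space of the same dimension. By~\eqref{sand1}, the elements of $\cN_p$ supported on $J$ form a space of dimension at most $|E\cap J|$. The two spaces are therefore equal for every $J$, which proves \eqref{sand2}.

For \eqref{sand3}, use \eqref{sand2} to subtract elements of $\cN_p$ from $f_p$ until no term of $E$ occurs in it. This preserves the hypothesis. Suppose that $(f_p)$ is now unbounded, and let $(j_p,\alpha_p)$ be its top terms. For almost all $p$, this term is not minimal in the complement of $E$. Hence there is a fixed $i$ such that $(j_p,\alpha_p-\varepsilon_i)$ is a term outside $E$ for almost all $p$. By~\eqref{eq:top}, this is the top term of $f_p\circ\tau_i-f_p$. However, $f_p\circ\tau_i-f_p=\mu_p+q_p$ with $\mu_p\in\cN_p$ and $(q_p)$ bounded. The top term of $\mu_p+q_p$ is either that of $\mu_p$, which lies in $E$, or at most that of $q_p$, which is bounded. This is a contradiction.
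\end{proof}

We apply the lemma in the following setting. Let $\ft$ be a Lie subalgebra of some $\fu_w(\KK)$ such that $T=\exp\ft$ is interval-transitive. Choose a basis $X_1,\ldots,X_e$ of $\ft$ with $[\ft,X_i]\subseteq\langle X_{i+1},\ldots,X_e\rangle$. Every element of $T$ is uniquely of the form
$$t(z)=\exp(z_1X_1)\cdots\exp(z_eX_e).$$
In the coordinates $z$, the left multiplications by the elements $\tau_i=\exp X_i$ form a frame. For a triangular field $\xi$, and for a polynomial $f$ in the variables of one interval, define the \df{transforms}
$$\xi^\flat(z)=\xi^{t(z)}(0),\qquad f^\flat(z)=f\bigl(t(z)(0)\bigr).$$
They turn the operations $\xi\mapsto\xi^{\tau_i}$ and $f\mapsto f\circ\tau_i$ into composition with the frame.

By Lemma~\ref{lem:orbits}, for each interval there is a polynomial map $x\mapsto z(x)$ such that $t(z(x))$ sends the origin of its space to $x$. So $\xi$ and $f$ can be recovered from their transforms by polynomial formulae. Let $F$ contain the finitely many coefficients of the $X_i$, of the group law and of these formulae. For almost all $p$, the maps $t(z)$ with $z\in\ZZ_p^e$ then form a group $T(\ZZ_p)$. Moreover, $\xi$ is integer-valued if and only if $\xi^\flat$ is, the transform is injective modulo $p$, and a sequence is bounded if and only if its transform is. The same holds for $f$. Consequently, Lemma~\ref{lem:sandwich} applies to spaces of fields, or of polynomials in the variables of one interval, that are invariant under the $\tau_i$. Terms and weights are then those of the transforms.

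\section{Construction of a $p$-adic group}\label{sec:lift}

Throughout this section and the next, for almost every $p$ we are given a $k$-closed subgroup $G_p$ of $P$, containing an interval-transitive subgroup $R_p$. We assume that the degrees of the elements of $R_p$ are bounded independently of $p$. Put
$$L=\{\theta\in U(\KK)\mid \theta_p\in G_p\text{ for almost all }p\},\qquad \fl=\log L.$$
For each $w$ and almost all $p$, the set $\log(G_p\cap U_w(\FF_p))$ is a Lie algebra over $\FF_p$. Hence $\fl$ is a Lie algebra over $\KK$, possibly of infinite dimension. In the same way, the ultraproduct $R\le L$ of the $R_p$ is the exponential of a Lie subalgebra of some $\fu_w(\KK)$, and it is interval-transitive. In this section, frames and transforms refer to $R$.

Let $y\in(\KK^N)^k$. The orbits of $y$ under the groups $L\cap U_w(\KK)$ are closed and irreducible by Lemma~\ref{lem:orbits}, and they increase with $w$. So they stabilise, and $Ly$ is Zariski closed. We evaluate a field on $y$ entry by entry, and write $dQ_y$ for the differential at $y$ of a polynomial $Q$.

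\begin{lemma}\label{lem:equations}
There is a finite set $\Sigma$ of pairs $(y,Q)$, where $y\in(\KK^N)^k$ and $Q$ is a polynomial vanishing on $Ly$, such that $\fl$ is the set of solutions $\xi\in\fu(\KK)$ of
\begin{equation}\label{eq:system}
dQ_y\bigl(\xi^t(y)\bigr)=0\qquad\text{for all }(y,Q)\in\Sigma\text{ and all }t\in R.
\end{equation}
\end{lemma}
\begin{proof}
First let $\Sigma$ consist of all such pairs. Every $\xi\in\fl$ satisfies \eqref{eq:system}, because $\exp(c\xi^t)\in L$ for all $c\in\KK$. Conversely, let $\xi$ be a solution and let $y\in(\KK^N)^k$. Applying \eqref{eq:system} at every point of $Ly$ shows that the derivation $\xi$, acting diagonally, preserves the ideal of $Ly$. Hence so does $\exp\xi$, and $(\exp\xi)y\in Ly$. It follows that, for almost all $p$, the map $(\exp\xi)_p$ fixes every orbit of $G_p$ on $k$-tuples. Indeed, a sequence of offending tuples would give an offending $y$. As $G_p$ is $k$-closed, $\exp\xi\in L$.

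For each finite $\Sigma$, the solution space is invariant. Choose a finite $\Sigma$ for which its set of top terms is minimal. Adding another pair does not change the top terms, and so does not change the space. This space is therefore $\fl$.
\end{proof}

Fix a finitely generated field $F\subseteq\KK$ containing the data of $\Sigma$ and the data of $R$ listed at the end of Section~\ref{sec:polynomials}. Fix a lift of $F$. The conditions \eqref{eq:system} are polynomial identities in the coordinates of $t$, so they form a linear system over $F$. If $\fl_F$ is its solution space over $F$, then $\fl=\fl_F\otimes\KK$. For each commutative $F$-algebra $A$ we obtain a group
$$L(A)=\exp(\fl_F\otimes_FA).$$
If $Q$ vanishes on $Ly$, and if $y$ and $Q$ are defined over a field $F'$ with $F\subseteq F'\subseteq\KK$, then
\begin{equation}\label{eq:orbit}
Q(gy)=0\qquad\text{for every }F'\text{-algebra }A\text{ and every }g\in L(A).
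\end{equation}
Indeed, on each $\fl_F\cap\fu_w(F)$ this is a polynomial identity that holds over $\KK$.

For $1\le j\le N$, put
$$\fm_j=\{\xi_j\mid\xi\in\fl_F,\ \xi_{<j}=0\}.$$
The space $\fm_j\otimes\KK$ is invariant under composition with elements of $L$. Let $E_j$ be the set of top terms of $\fm_j$. The \df{free coordinates at $j$} of a field $\xi$, or of the map $\id+\xi$, are the coefficients of $(\xi_j)^\flat$ at the terms in $E_j$. Taking these coefficients is an isomorphism from $\fm_j\otimes A$ onto the module of finitely supported functions $E_j\to A$.

A \df{solution modulo $p$} is the reduction of an integer-valued triangular field that satisfies \eqref{eq:system} modulo $p$ for all $t\in R(\ZZ_p)$. Let $M_{j,p}$ be the space of $j$th entries of those solutions modulo $p$ whose earlier entries vanish.

\begin{lemma}\label{lem:integral}
Every bounded sequence of elements of the $M_{j,p}$ lies in $\fm_j\otimes\KK$. Moreover, the following holds for almost all $p$. If $\xi\in\fu(\QQ_p)$ has all its free coordinates in $\ZZ_p$, and $dQ_y(\xi^t(y))\in\ZZ_p$ for all $(y,Q)\in\Sigma$ and $t\in R(\ZZ_p)$, then $\xi$ is integer-valued.
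\end{lemma}
\begin{proof}
Fix $j$ and a bound $W$. Let $\cN$ be the space of $\xi\in\fl_F$ such that $\xi_{<j}=0$ and $(\xi_j)^\flat$ has weight at most $W$. Let $\cN_p$ be the space of solutions modulo $p$ with the same two properties. These spaces are invariant, and $\overline{\cN}_p\subseteq\cN_p$. A bounded sequence of solutions modulo $p$ satisfies \eqref{eq:system} over $\KK$. So Lemma~\ref{lem:sandwich}\eqref{sand2} gives $\cN_p=\overline{\cN}_p$ for almost all $p$.

Thus every element of $M_{j,p}$ of weight at most $W$ is the reduction of an integer-valued element of $\fm_j\otimes\QQ_p$ of weight at most $W$. Among polynomials of weight at most $W$, membership of $\fm_j$ is given by finitely many linear equations over $F$. These can be reduced modulo $p$ for almost all $p$, and the first assertion follows.

By Lemma~\ref{lem:sandwich}\eqref{sand1}, for almost all $p$ and all $j$ the top terms of $M_{j,p}$ lie in $E_j$. Looking at the first non-zero entry, we see that every non-zero solution modulo $p$ has a non-zero free coordinate. Now let $\xi$ be as in the statement, and suppose that it is not integer-valued. Let $h\ge1$ be least such that $p^h\xi$ is integer-valued. The reduction of $p^h\xi$ is a non-zero solution modulo $p$ whose free coordinates all vanish, a contradiction.
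\end{proof}

Let $\mu\in\fm_j\otimes\QQ_p$ be integer-valued. It is the $j$th entry of some $\xi\in\fl_F\otimes\QQ_p$ with $\xi_{<j}=0$, and we may clear the free coordinates of $\xi$ at $j+1,\ldots,N$ in turn. Then $\xi$ is integer-valued by Lemma~\ref{lem:integral}. So $\overline{(\fm_j)}_p\subseteq M_{j,p}$, and we record that
\begin{equation}\label{eq:bounded}
\text{every bounded sequence of elements of the }\overline{(\fm_j)}_p\text{ lies in }\fm_j\otimes\KK.
\end{equation}

We now pass from the Lie algebra to the group. The exponential series has denominators divisible by $p$, so it need not preserve integrality. The free coordinates give a parametrisation that does.

\begin{proposition}\label{prop:group}
Let $A$ be a commutative $F$-algebra.
\begin{enumerate}
\item\label{group1} If $g,g'\in L(A)$ and $g_{<j}=g'_{<j}$, then $g'_j-g_j\in\fm_j\otimes A$.
\item\label{group2} For each finitely supported family $c$ of elements of $A$, indexed by the disjoint union of the $E_j$, there is a unique $g_c\in L(A)$ with free coordinates $c$. The map $(g_c)_{<j}$ depends only on the free coordinates at $1,\ldots,j-1$.
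\item\label{group3} For almost all $p$ the following holds. If $c$ has values in $\ZZ_p$, then $g_c\in L(\QQ_p)$ is integer-valued, and its reduction depends only on $c$ modulo $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\xi_{<j}=0$, then replacing $g$ by $g\exp\xi$ leaves $g_{<j}$ unchanged and adds $\xi_j$ to $g_j$. Taking $\xi=\log(g^{-1}g')$ gives \eqref{group1}. The same observation allows us to prescribe the free coordinates at $1,\ldots,N$ in turn. By~\eqref{group1}, each step determines the corresponding entry of the map uniquely. This gives \eqref{group2}.

Let $p$ be a prime for which the conclusion of Lemma~\ref{lem:integral} holds and the data defining \eqref{eq:system} are integral. Take any finite set of free coordinates. Assign to them distinct indeterminates $u_1,\ldots,u_h$, and set the others equal to zero. By~\eqref{group2}, applied to $A=\QQ_p[u_1,\ldots,u_h]$, we obtain an element
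$$g_u=\id+\sum_{\nu\ne0}u^\nu\xi^{(\nu)}\in L(A),$$
where the sum is finite and $\xi^{(\nu)}\in\fu(\QQ_p)$. Every free coordinate of $\xi^{(\nu)}$ is $0$ or $1$. We show by induction on $|\nu|$ that $\xi^{(\nu)}$ is integer-valued.

Let $(y,Q)\in\Sigma$ and $t\in R(\ZZ_p)$. Applying \eqref{eq:orbit} to $t^{-1}g_ut$, we get
$$Q\Bigl(t^{-1}\Bigl(ty+\sum_\nu u^\nu\xi^{(\nu)}(ty)\Bigr)\Bigr)=0.$$
The polynomial $Y\mapsto Q(t^{-1}(ty+Y))$ has coefficients in $\ZZ_p$ and no constant term. Its linear part sends $\xi(ty)$ to $dQ_y(\xi^t(y))$. Comparing coefficients of $u^\nu$ therefore expresses $dQ_y((\xi^{(\nu)})^t(y))$ as a polynomial over $\ZZ_p$ in the values $\xi^{(\nu')}(ty)$ with $|\nu'|<|\nu|$. It lies in $\ZZ_p$ by induction, so $\xi^{(\nu)}$ is integer-valued by Lemma~\ref{lem:integral}.

Finally, $g_c$ is obtained from a suitable $g_u$ by specialising $u$ to $c$. This proves \eqref{group3}.
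\end{proof}

Let $\Gamma_p$ be the set of integer-valued elements of $L(\QQ_p)$. It is a group, because the inverse of an integer-valued triangular map is integer-valued. Let $\pi:\ZZ_p^N\to\FF_p^N$ be reduction modulo $p$. Proposition~\ref{prop:group} has the following consequences for almost all $p$.
\begin{enumerate}
\item[(G1)] Each integer-valued $\mu\in\fm_j\otimes\QQ_p$ equals $g_j-x_j$ for some $g\in\Gamma_p$ with $g_{<j}=\id$.
\item[(G2)] If two elements of $\Gamma_p$ have congruent free coordinates at $1,\ldots,j-1$, then their first $j-1$ entries are congruent modulo $p$.
\item[(G3)] If $b\in\Gamma_p$ and $(\pi b)_{<j}=\pi_{<j}$, then there is $u\in\Gamma_p$ with $u_{<j}=b_{<j}$ and $\pi u=\pi$.
\end{enumerate}
For (G3), keep the free coordinates of $b$ at $1,\ldots,j-1$, which are divisible by $p$, and set the others equal to zero.

An element of $\Gamma_p$ need not induce a map on $\FF_p^N$. Those that do give the subgroup
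$$H_p=\{h\in P\mid h\pi=\pi g\text{ for some }g\in\Gamma_p\}.$$

\begin{lemma}\label{lem:descent}
\begin{enumerate}
\item\label{descent1} If $\theta\in L$, then $\theta_p\in H_p$ for almost all $p$.
\item\label{descent2} If $h_p\in H_p$ for almost all $p$, and $y\in(\KK^N)^k$, then the sequence $(h_py_p)$ represents a point of $Ly$.
\item\label{descent3} For almost all $p$, we have $R_p\le H_p\le G_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend the lift to a field containing the coefficients of $\theta$; this does not change $\Gamma_p$. For almost all $p$, the lifted $\theta$ lies in $L(\QQ_p)$, has coefficients in $\ZZ_p$, and reduces to $\theta_p$. This gives \eqref{descent1}.

For \eqref{descent2}, extend the lift to a field over which $y$ and finitely many generators $Q$ of the ideal of $Ly$ are defined. Write $h_p\pi=\pi g_p$ with $g_p\in\Gamma_p$. By~\eqref{eq:orbit}, the integral point $g_py$ is a zero of each lifted $Q$. Hence its reduction $h_py_p$ is a zero of each $Q_p$. As $Ly$ is closed, \eqref{descent2} follows.

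A sequence of elements of $R_p\setminus H_p$ would contradict \eqref{descent1}. Since $G_p$ is $k$-closed, each element of $H_p\setminus G_p$ moves some $k$-tuple out of its $G_p$-orbit. A sequence of such elements and tuples would contradict \eqref{descent2}.
\end{proof}

\section{Inductive construction}\label{sec:induction}

The next proposition replaces a map of arbitrary degree by one of bounded degree, one coordinate at a time.

\begin{proposition}\label{prop:straighten}
For almost all $p$, let $\varphi_p\in P$, and let $T_p\le P$ be an interval-transitive group with $\varphi_p^{-1}T_p\varphi_p\le H_p$. Suppose that the degrees of the elements of $T_p$ are bounded independently of $p$. Then there is $\theta\in U(\KK)$ such that $\varphi_p\in\theta_pH_p$ for almost all $p$.
\end{proposition}
\begin{proof}
We prove by induction on $j$ that there are $\theta\in U(\KK)$ and $g_p\in\Gamma_p$ such that the maps
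$$\psi_p=\theta_p\varphi_p\pi g_p:\ZZ_p^N\to\FF_p^N$$
satisfy $(\psi_p)_{<j}=\pi_{<j}$ for almost all $p$. This is trivial for $j=1$. For $j=N+1$ it says that $\theta_p\varphi_p\in H_p$, which proves the proposition with $\theta^{-1}$ in place of $\theta$.

Assume the statement for some $j\le N$. We omit the subscript $p$ from maps, and all assertions are for almost all $p$. Write $\psi_j=x_j+f$. Here $f$ is the reduction of an integer-valued polynomial in the variables preceding $x_j$ in its interval.

Let $T$ be the ultraproduct of the groups $\theta_pT_p\theta_p^{-1}$. It is interval-transitive, and it is the exponential of a Lie subalgebra of some $\fu_w(\KK)$. Let $\tau$ be one of the elements $\tau_i$ giving a frame for $T$, as in Section~\ref{sec:polynomials}. We extend the lift so that the data of $T$ are included.

\smallskip
\noindent\textsc{Step 1: there is $\ell\in L$ with $\ell_{<j}=\tau_{<j}$.}
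\smallskip

\noindent By hypothesis, $h=(\theta\varphi)^{-1}\tau(\theta\varphi)$ lies in $H_p$, say $h\pi=\pi\tilde h$ with $\tilde h\in\Gamma_p$. Putting $a=g^{-1}\tilde hg\in\Gamma_p$, we obtain
\begin{equation}\label{eq:intertwine}
\tau\psi=\psi a.
\end{equation}
In particular $(\pi a)_{<j}=(\tau\pi)_{<j}$. Choose $\ell\in L=L(\KK)$ with the same free coordinates as $\tau$ at $1,\ldots,j-1$, and extend the lift to include its coefficients. Then $\ell\in\Gamma_p$, and its free coordinates at $1,\ldots,j-1$ are congruent to those of $a$. By (G2), we have $(\pi\ell)_{<j}=(\pi a)_{<j}=(\tau\pi)_{<j}$. Since $\ell$ and $\tau$ have bounded degree, this gives $\ell_{<j}=\tau_{<j}$ over $\KK$, and hence also over $\QQ_p$.

It follows that $\fm_j\otimes\KK$ and $\overline{(\fm_j)}_p$ are invariant under composition with $\tau$.

\smallskip
\noindent\textsc{Step 2: there is $b\in\Gamma_p$ with $\tau\psi=\psi b$ and $b_{<j}=\ell_{<j}$.}
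\smallskip

\noindent By Step~1, the maps $\psi\ell$ and $\psi a$ have the same first $j-1$ entries. Cancelling the triangular map $\theta\varphi$, we see that the same is true of $\pi g\ell$ and $\pi ga$. So $b'=g\ell a^{-1}g^{-1}$ satisfies $(\pi b')_{<j}=\pi_{<j}$. By (G3), there is $u\in\Gamma_p$ with $u_{<j}=b'_{<j}$ and $\pi u=\pi$. Put $b=g^{-1}uga$. Then $b_{<j}=\ell_{<j}$, and by~\eqref{eq:intertwine},
$$\psi b=\theta\varphi\pi uga=\theta\varphi\pi ga=\tau\psi.$$

\smallskip
\noindent\textsc{Step 3: removing $f$.}
\smallskip

\noindent Since $\psi_{<j}=\pi_{<j}$, the $j$th entry of $\tau\psi$ is $\tau_j+f$. The $j$th entry of $\psi b$ is $b_j+f\circ b$ modulo $p$. Moreover $f\circ b=f\circ\tau$, because $b_{<j}=\tau_{<j}$ holds exactly and not just modulo $p$. Therefore
$$f\circ\tau-f\equiv(\tau_j-\ell_j)+(\ell_j-b_j)\pmod p.$$
The first summand is bounded. The reduction of the second lies in $\overline{(\fm_j)}_p$, by Proposition~\ref{prop:group}\eqref{group1}.

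This holds for each element $\tau$ of the frame of $T$. Let $F'$ be the finitely generated field to which the lift has been extended. In view of Step~1 and \eqref{eq:bounded}, we may apply Lemma~\ref{lem:sandwich}\eqref{sand3} to the group $T$, with $\cN=\fm_j\otimes F'$ and $\cN_p=\overline{(\fm_j)}_p$. It gives
$$f=\mu+q,\qquad\text{with }\mu\in\overline{(\fm_j)}_p\text{ and }q\text{ bounded}.$$
Both $\mu$ and $q$ involve only the variables preceding $x_j$ in its interval. By (G1), we can remove $\mu$ by multiplying $g$ on the right by an element of $\Gamma_p$ that fixes the first $j-1$ coordinates. We can remove $q$ by multiplying $\theta$ on the left by the element of $U(\KK)$ that subtracts $q$ from $x_j$. The new map $\psi$ agrees with $\pi$ in its first $j$ entries, which completes the induction.
\end{proof}

\begin{corollary}\label{cor:equal}
For almost all $p$, we have $G_p=H_p$.
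\end{corollary}
\begin{proof}
Otherwise $H_p$ is a proper subgroup of the $p$-group $G_p$ for almost all $p$. Choose $\varphi_p\in G_p\setminus H_p$ normalising $H_p$. As $R_p\le H_p$, Proposition~\ref{prop:straighten} applies with $T_p=R_p$. It gives $\theta\in U(\KK)$ with $\varphi_p\in\theta_pH_p$ for almost all $p$. Then $\theta_p\in G_p$, so $\theta\in L$. By Lemma~\ref{lem:descent}\eqref{descent1}, we have $\theta_p\in H_p$, and hence $\varphi_p\in H_p$, for almost all $p$. This is a contradiction.
\end{proof}

\section{Proof of Theorems~$\ref{thrm:main}$ and~$\ref{thrm:iso}$}\label{sec:proof}

Both theorems follow from one statement in coordinates.

\begin{theorem}\label{thrm:coordinates}
For all $N,k,d$ there is a constant $D$ with the following property. Let $p$ be any prime, and fix any partition of $\{1,\ldots,N\}$ into intervals. Let $G\le P$ be $k$-closed, and suppose that $G$ has an interval-transitive subgroup whose elements have degree at most $d$.
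\begin{enumerate}
\item\label{coord1} For every $g\in G$ and $y\in(\FF_p^N)^k$, there is $\theta\in G$ of degree at most $D$ with $\theta y=gy$.
\item\label{coord2} Let $T\le P$ be interval-transitive, with all elements of degree at most $d$. If $\varphi\in P$ and $\varphi^{-1}T\varphi\le G$, then the coset $\varphi G$ contains an element of degree at most $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that there is a counterexample for every $D$. All elements of $P$ have degree at most $N(p-1)$, so the primes in these counterexamples tend to infinity with $D$. Passing to a subsequence, we may assume that the primes are distinct, and that the partition and the failing part are always the same. Choose a non-principal ultrafilter containing this set of primes. Sections~\ref{sec:lift} and~\ref{sec:induction} apply, and $G_p=H_p$ for almost all $p$ by Corollary~\ref{cor:equal}.

If \eqref{coord1} fails, Lemma~\ref{lem:descent}\eqref{descent2} gives $\theta\in L$ with $\theta_py_p=g_py_p$ for almost all $p$. If \eqref{coord2} fails, Proposition~\ref{prop:straighten} gives $\theta\in U(\KK)$ with $\theta_p\in\varphi_pG_p$ for almost all $p$. In both cases the degree of $\theta_p$ is bounded for infinitely many of our primes, a contradiction.
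\end{proof}

\noindent\textsc{Proof of Theorem~\ref{thrm:main}.}
If $p$ is bounded in terms of $n,k,m$, then so is $|\Omega|\le mp^n$, and we may take $L=G$ after increasing $C$. So assume that $p$ is large, and in particular that $p>n$.

A sum of at least two and fewer than $p$ powers of $p$ is not a power of $p$. Since $p>m$, every $(n,m)$-small subgroup of $G$ therefore has the same orbits as $G$. Identify each orbit with a space $\FF_p^r$, where $r\le n$, in such a way that $G$ acts on it by triangular maps. This is possible by Sylow's theorem. The product of the orbits is $\FF_p^N$ with $N\le mn$, and $G\le P$, with one interval for each non-trivial orbit. By Lemma~\ref{lem:coordinates}, we may choose the coordinates so that all elements of $R$ have degree at most $d=n^{n+1}$.

Every $k$-tuple of points of $\Omega$ can be read off from a $k$-tuple of points of $\FF_p^N$. Hence an element of $P$ fixing each $G$-orbit on $(\FF_p^N)^k$ is an automorphism of $\cX$. Also $G=P\cap\Aut(\cX)$, since $G$ is a Sylow subgroup. Thus $G$ is $k$-closed.

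Let $D$ be given by Theorem~\ref{thrm:coordinates}. Choose $w$, depending only on $n,k,m$, so that $U_w$ contains all triangular maps of degree at most $\max\{d,D\}$. Put
$$L=G\cap U_w(\FF_p).$$
Then $R\le L$ and $|L|\le p^{\dim U_w}$, and $L$ has exponent dividing $p$ as $p$ is large. Part~\eqref{main1} follows from Theorem~\ref{thrm:coordinates}\eqref{coord1}.

Let $R'\le\Aut(\cX)$ be $(n,m)$-small. After conjugation we may assume that $R'\le G$, so that $R'$ is interval-transitive. By Lemma~\ref{lem:coordinates}, there is $\varphi\in P$ such that all elements of $T=\varphi R'\varphi^{-1}$ have degree at most $d$. By Theorem~\ref{thrm:coordinates}\eqref{coord2}, there is $g\in G$ such that $\theta=\varphi g$ has degree at most $D$. Then
$$g^{-1}R'g=\theta^{-1}T\theta\le G\cap U_w(\FF_p)=L,$$
which proves part~\eqref{main2}.\qed

\medskip
\noindent\textsc{Proof of Theorem~\ref{thrm:iso}.}
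Use an isomorphism $\alpha:\cX\to\cX'$ to regard $R'$ as a subgroup of $\Aut(\cX)$. After composing $\alpha$ with an automorphism, we may assume that $R$ and $R'$ lie in a common Sylow $p$-subgroup $G$. They then have the same orbits. Choose coordinates for $R$, and choose $\varphi$ and $g$ for $R'$, as in the preceding proof. These choices require only $p>\max\{n,m\}$.

We now have coordinates $x$ on the points of $\cX$, and coordinates $\varphi(x)$ on the corresponding points of $\cX'$. Apply the last assertion of Lemma~\ref{lem:coordinates} on each orbit. It shows that the first coordinates are related to linear coordinates on the Lie algebra of $R$ by polynomial bijections of bounded degree, whose inverses also have bounded degree.\footnote{A change of base point in an orbit amounts to a multiplication in the group, which has degree at most $n$. Inversion in the group is linear.} The same holds for the second coordinates and $R'$. In these two coordinate systems the isomorphism $\alpha g$ is given by $\varphi g$, which has degree at most $D$. So $\alpha g$ has the required form, with a degree bound depending only on $n,k,m$.\qed

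\medskip
\noindent\textsc{Proof of Corollary~\ref{cor:count}.}
For $k\ge2$, the $k$-closure of a $p$-group is a $p$-group~\cite{Wielandt}. The $k$-closure of $L$ contains $G$ by Theorem~\ref{thrm:main}\eqref{main1}, and it is contained in $\Aut(\cX)$. It therefore equals the Sylow subgroup $G$.

The remaining assertions are trivial for bounded $p$. For large $p$, the group $G$ is determined by its orbit lengths and by the subgroup $L$ of $U_w(\FF_p)$. There are boundedly many choices for the orbit lengths, and $U_w(\FF_p)$ has at most $p^{(\dim U_w)^2}$ subgroups. This proves the second assertion. Together with Theorem~\ref{thrm:main}\eqref{main2}, the same count proves the third.\qed

\end{document}
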